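\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\rd}{\,{\mathrm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calt}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exact complexity of SDEs]{Exact $L^p$-complexity of SDEs driven by countably dimensional Wiener process and Poisson random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the minimal $L^p$-error of pointwise approximation for SDEs with countably many Wiener processes and jumps of finite intensity. The result covers every $p\geq 2$, every dimension, every decay rate of the diffusion coefficient, and all adaptive randomized algorithms based on point evaluations. Przyby{\l}owicz, Sobieraj and St\k{e}pie\'n obtained matching bounds for $p=2$ and a common prescribed mesh, and conjectured that the exponent $1/p$ of their upper bound is necessary. We prove the conjecture for equations driven by a compound Poisson process with nonconstant jump size, and disprove it for equations driven by a Poisson process. We also find the minimal error when the Lipschitz and H\"older constants of the tails of the diffusion coefficient decay together with the tails.
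\newline\newline
\textbf{Key words:} countably dimensional Wiener process, Poisson random measure, adaptive algorithms, lower error bounds, complexity
\newline\newline
\textbf{MSC 2020:} 65C30, 68Q25
\end{abstract}
\maketitle

\section{Introduction}
We study the cost of approximating $X(T)$ in $L^p(\Omega)$, $p\geq 2$, where $X$ is the $\R^d$-valued solution of
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\displaystyle \rd X(t)=a(t,X(t))\rd t+b(t,X(t))\rd W(t)+\int_{\mathcal E}c(t,X(t-),y)N(\rd y,\rd t),\quad t\in[0,T],\\
X(0)=\eta.
\end{array}\right.
\end{equation}
Here $W=[W_1,W_2,\ldots]^T$ consists of independent scalar Wiener processes, $\mathcal E=\R^{d'}\setminus\{0\}$, and $N$ is an independent Poisson random measure with finite L\'evy measure $\nu$. The coefficients are Lipschitz in space. In time, $a$ is measurable, while $b$ and $c$ are H\"older with exponents $\varrho_1$ and $\varrho_2$. The part of $b$ beyond its first $M$ columns has size $O(\delta(M))$. We call this class of inputs $\calf$. Its subclasses $\calg_1$ and $\calg_2$ consist of the equations driven by a Poisson process and by a compound Poisson process, respectively.

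This problem was posed by Przyby{\l}owicz, Sobieraj and St\k{e}pie\'n \cite{PSS}. Their randomized Euler scheme with $n$ steps and $M$ Wiener coordinates has worst-case error in $\calf$ at most
\begin{equation}\label{old_upper}
K\bigl(n^{-\min\{\varrho_1,\varrho_2,1/p\}}+\delta(M)\bigr),
\end{equation}
see \cite[Theorem 1]{PSS}. They also introduced a class $\Phi_{M,n}$ of algorithms that sample $W_1,\ldots,W_M$ on a common prescribed mesh. By \cite[Theorem 2]{PSS}, for large $M,n$ every such algorithm has worst-case error in $\calg_1$ and in $\calg_2$ at least
\begin{equation}\label{old_lower}
K^{-1}\bigl(n^{-\min\{\varrho_1,\varrho_2,1/2\}}+\delta(M)\bigr).
\end{equation}
This gives the complexity for $p=2$ within $\Phi_{M,n}$, with the cost defined as $Mn$. In their concluding section they conjecture that $1/p$ belongs in the lower bound too. A second question is whether the product $Mn$ is a feature of the problem or only of the common mesh.

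Later work on countably dimensional noise concerns global approximation for additive noise on a common nonadaptive mesh \cite{Ste} and multilevel Monte Carlo \cite{Sob}. Bossy and Maurer \cite{BM} prove the rate $1/p$ for an Euler-type scheme with jumps, and bound the error of the Euler scheme from below for a linear equation. For the randomized Milstein scheme, a dependence on $p$ is observed in \cite{PSSz2}, where optimality is proved in $L^2$. Jump-adapted schemes \cite{PBL} reach rates independent of $p$, see \cite{PSSz1}, but they take the exact jump times as input. To our knowledge, neither question has been answered.

We answer both. Put
\begin{equation}\label{psi}
\gamma=\min\{\varrho_1,1/2\},\qquad \psi(m)=\min_{M\in\mathbb N}\bigl\{(M/m)^{\gamma}+\delta(M)\bigr\},
\end{equation}
and $k_\nu=\inf\{k\geq 2\mid \nu^{*k}(\{0\})>0\}$. Thus $k_\nu$ is the least number of jumps that can cancel, and $k_\nu=\infty$ if, for instance, $\nu$ has no atoms. We show that the minimal error achievable with $m$ evaluations on average has the exact order
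\[
\psi(m)+m^{-\kappa},
\]
where $m^{-\infty}=0$. The exponent $\kappa$ depends on whether the jump process is observed at times fixed in advance or adaptively:
\begin{equation}\label{table}
\begin{array}{l|c|c}
\text{class} & \text{fixed times} & \text{adaptive times}\\ \hline
\calf,\ \calg_1 & \varrho_2 & \infty\\
\calg_2,\ \nu\text{ concentrated at one point} & \varrho_2 & \infty\\
\calg_2,\ \text{any other }\nu & \min\{\varrho_2,1/p\} & (k_\nu-1)/p
\end{array}
\end{equation}
In both columns, $W$ and the coefficients may be sampled adaptively. The contributions of the paper are the following:
\begin{itemize}
\item an algorithm that uses the same noise data as the scheme of \cite{PSS} and replaces $1/p$ by $1/2$ in \eqref{old_upper} on all of $\calf$ (Theorem \ref{thm_upper}),
\item the minimal errors above and the resulting complexity, with lower bounds that hold even if the coefficients are known (Theorem \ref{thm_main}, Corollary \ref{cor_comp}),
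\item the resolution of the conjecture in the class $\Phi_{M,n}$ itself (Theorem \ref{thm_conj}),
\item the exact, and often much smaller, minimal error for coefficients with regular tails, such as the examples of \cite{PSS} (Theorem \ref{thm_reg}).
\end{itemize}

We use several known ideas. The randomization of the drift is that of \cite{PM}, and solving the equation from jump to jump is the principle of jump-adapted schemes. Counting scalar evaluations and giving each Wiener coordinate its own step size are due to M\"uller-Gronbach and Ritter \cite{MR1,MR2}, who treat stochastic heat equations. Our Wiener lower bound applies the random signs of Bakhvalov \cite{Bak} to Brownian bridges, in the spirit of \cite{CC}. For earlier lower bounds for adaptive methods see \cite{HHM}, and for the use of the event that no jump occurs see \cite{PSSz3}.

Section \ref{sec_prel} fixes the assumptions, and Section \ref{sec_alg} analyses the algorithm. Section \ref{sec_lower} contains the lower bounds, the complexity and the answer to the conjecture. Regular tails are treated in Section \ref{sec_reg}. Two estimates for equations without jumps are proved in the Appendix.

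\section{Preliminaries}\label{sec_prel}
We write $\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm, $\|U\|_p=(\E\|U\|^p)^{1/p}$, and $\mathbf e$ for the first unit vector of $\R^d$. Both $W$ and $N$ are taken with respect to a filtration $(\Sigma_t)$ satisfying the usual conditions. Let $\lambda=\nu(\mathcal E)\in(0,\infty)$. The measure $N$ is described by a Poisson process $N(t)$ of intensity $\lambda$, with jump times $\tau_1<\tau_2<\cdots$, and by independent marks $\xi_1,\xi_2,\ldots$ with law $\nu/\lambda$. We put $S(t)=\sum_{k\leq N(t)}\xi_k$.

Fix $p\in[2,\infty)$, $C,D,L>0$, $\varrho_1,\varrho_2\in(0,1]$ and a sequence $\delta(1)>\delta(2)>\cdots$ tending to zero. The coefficient $b=(b^{(1)},b^{(2)},\ldots)$ takes values in $\ell^2(\R^d)$, and $P_k$ is the projection onto the first $k$ columns. The class $\calf$ of \cite{PSS} consists of all $(a,b,c,\eta)$ with Borel coefficients and $\Sigma_0$-measurable $\eta$ such that $\|\eta\|_p\leq D$ and, for all arguments,
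\begin{enumerate}
\item[(A)] $\|a(t,0)\|\leq D$ and $\|a(t,x)-a(t,x')\|\leq L\|x-x'\|$,
\item[(B1)] $\|b(0,0)\|\leq D$,
\item[(B2)] $\|b(t,x)-b(s,x)\|\leq L(1+\|x\|)|t-s|^{\varrho_1}$,
\item[(B3)] $\|b(t,x)-b(t,x')\|\leq L\|x-x'\|$,
\item[(B4)] $\|b(t,x)-P_kb(t,x)\|\leq C(1+\|x\|)\delta(k)$,
\item[(C1)] $\|c(0,0,\cdot)\|_{L^p(\nu)}\leq D$,
\item[(C2)] $\|c(t,x,\cdot)-c(t,x',\cdot)\|_{L^p(\nu)}\leq L\|x-x'\|$,
\item[(C3)] $\|c(t,x,\cdot)-c(s,x,\cdot)\|_{L^p(\nu)}\leq L(1+\|x\|)|t-s|^{\varrho_2}$.
\end{enumerate}
In the subclass $\calg_1$ the function $c$ does not depend on $y$. In $\calg_2$ it has the form $c(t,x,y)=\tilde c(t,x)y$ with a matrix $\tilde c$. As in \cite{PSS}, we assume $\int\|y\|^p\nu(\rd y)<\infty$ whenever $\calg_2$ is considered.

The letter $K$ denotes constants, which may change from line to line. They, and the constants implicit in $O$, $\lesssim$, $\gtrsim$, $\asymp$, depend only on $T,d,d',\nu$ and the parameters just listed.

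If $(U,V)$ is independent of $\xi_k$, then (C1)--(C3) give
\begin{equation}\label{jump_est}
\begin{split}
\|c(t,U,\xi_k)\|_p&\leq K(1+\|U\|_p),\\
\|c(s,U,\xi_k)-c(t,V,\xi_k)\|_p&\leq K\|U-V\|_p+K(1+\|U\|_p)|t-s|^{\varrho_2}.
\end{split}
\end{equation}
Let $H$ be the linear span of the support of $\nu$. The map $A\mapsto\|A\xi_1\|_p$ is a norm on the finite dimensional space of linear maps $H\to\R^d$. Hence in $\calg_2$
\begin{equation}\label{lin_growth}
\|c(t,x,y)\|\leq K(1+\|x\|)\|y\|,\qquad y\in H.
\end{equation}

For $M,n\in\mathbb N$ let $h=T/n$, $t_j=jh$ and $\omega=n^{-\gamma}+\delta(M)$. Let $\theta_j$ be uniform on $[t_j,t_{j+1}]$, independent of each other and of $\Sigma_\infty$. Then $\eta$, $W$, $(\tau_k)$, $(\xi_k)$ and $(\theta_j)$ are independent. Let $\tilde\Sigma_t$ be generated by the null sets, $\eta$, all $\xi_k$, all $\theta_j$, and $W|_{[0,t]}$.

For a $\tilde\Sigma_s$-measurable $V$, let $F_{s,t}(V)$ be the value at time $t$ of the solution of \eqref{sde} with $c=0$ that starts from $V$ at time $s$. For $i\leq l$ let $E_{i,l}(V)=\bar Y_l$, where
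\[
\bar Y_i=V,\qquad \bar Y_{j+1}=\bar Y_j+h\,a(\theta_j,\bar Y_j)+P_Mb(t_j,\bar Y_j)(W(t_{j+1})-W(t_j)).
\]
By interlacing \cite[Chapter 6]{App}, given $N(T)=J$ and the jump times, we have $X(T)=X^-_{J+1}$, where
\begin{equation}\label{interlace}
X_0=\eta,\qquad X_k^-=F_{\tau_{k-1},\tau_k}(X_{k-1}),\qquad X_k=X_k^-+c(\tau_k,X_k^-,\xi_k).
\end{equation}
In this recursion we set $\tau_0=0$ and $\tau_{J+1}=T$.

\begin{lemma}\label{lem_diff}
Let $0\leq s\leq t\leq T$ and let $U,V\in L^p(\Omega)$ be $\tilde\Sigma_s$-measurable.
\begin{itemize}
\item[(i)] $\|F_{s,t}(V)-V\|_p\leq K(1+\|V\|_p)(t-s)^{1/2}$ and $\|F_{s,t}(U)-F_{s,t}(V)\|_p\leq K\|U-V\|_p$.
\item[(ii)] If $s=t_i$, $t=t_l$ and $(V,W)$ is independent of $(\theta_j)_{j\geq i}$, then
\[
\|F_{s,t}(V)-E_{i,l}(V)\|_p\leq K(1+\|V\|_p)\,\omega .
\]
\end{itemize}
In particular, $F_{s,t}$ and $E_{i,l}$ increase $1+\|V\|_p$ at most by a factor $K$.
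\end{lemma}

\section{Truncated dimension Euler algorithm with sequential jumps}\label{sec_alg}
A \emph{jump list} is a finite sequence $(j_k,u_k,y_k)_{k=1}^J$ with $1\leq j_1\leq\cdots\leq j_J\leq n$, $u_k\in[0,T]$ and $y_k\in\R^{d'}$. Put $j_0=0$ and $j_{J+1}=n$. The list defines the approximation $\bar X=Y^-_{J+1}$ by
\begin{equation}\label{scheme}
Y_0=\eta,\qquad Y_k^-=E_{j_{k-1},j_k}(Y_{k-1}),\qquad Y_k=Y_k^-+c(u_k,Y_k^-,y_k).
\end{equation}
Jumps that fall into the same step are thus composed, whereas the scheme of \cite{PSS} adds them.

We obtain the list from values of $Z\in\{N,S\}$. Let $r$ be a multiple of $n$, let $\ell\geq0$ be an integer, and put $r'=2^\ell r$. Divide $(0,T]$ into $r$ equal cells of the form $(s,t]$, and keep those on which $Z$ has a nonzero increment. Then, $\ell$ times, halve all kept cells and keep the halves with a nonzero increment. The final cells have length $T/r'$.
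\begin{itemize}
\item For $Z=N$, the list has one entry for each jump. Here $u_k$ is the right endpoint of the final cell containing $\tau_k$, and $y_k=\xi_k$. In $\calg_1$ the marks are not needed.
\item For $Z=S$, the list has one entry for each final kept cell, from left to right. Here $u_k$ is its right endpoint and $y_k$ is the increment of $S$ on it.
\end{itemize}
In both cases $j_k=\lceil u_k/h\rceil$, and we denote the result by $\bar X^Z$. At most $N(T)$ cells are kept at each level. So the expected number of evaluations of $a$, $b^{(j)}$, $c$, $W_j$, $Z$ and the marks is $O(Mn+r+\ell)$. For $\ell=0$ the process $Z$ is observed at fixed times.

\begin{theorem}\label{thm_upper}
For all $M,n,r,\ell$ as above the following holds.
\begin{itemize}
\item[(i)] For every input in $\calf$,
\[
\|X(T)-\bar X^N\|_p\leq K\bigl(n^{-\gamma}+\delta(M)+(r')^{-\varrho_2}\bigr).
\]
\item[(ii)] For every input in $\calg_2$,
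\[
\|X(T)-\bar X^S\|_p\leq K\bigl(n^{-\gamma}+\delta(M)+(r')^{-\min\{\varrho_2,1/p\}}+r^{-(k_\nu-1)/p}\bigr).
\]
\end{itemize}
\end{theorem}

For $r=n$ and $\ell=0$, part (i) gives \eqref{old_upper} with $1/2$ in place of $1/p$. The proof rests on an estimate conditional on $\calt=\sigma(N(t),\,t\leq T)$. Write $\|U\|_{p,\calt}=\E(\|U\|^p\mid\calt)^{1/p}$.

\begin{proposition}\label{prop_cond}
For every input in $\calf$ we have $\|X(T)\|_{p,\calt}\leq K^{N(T)+1}$. Let $A\in\calt$ and $h'>0$. Suppose that almost surely on $A$ the list has $J=N(T)$ and $y_k=\xi_k$, that $j_k,u_k$ are functions of the jump times there, and that
\begin{equation}\label{list_cond}
0\leq t_{j_k}-\tau_k\leq kh,\qquad |u_k-\tau_k|\leq kh'.
\end{equation}
Then $\|X(T)-\bar X\|_{p,\calt}\leq K^{N(T)+1}\bigl(\omega+(h')^{\varrho_2}\bigr)$ on $A$.
\end{proposition}

\begin{proof}
Fix the jump times, so that all norms refer to $\eta,W,(\xi_k),(\theta_j)$. The vector $X_k^-$ involves no mark other than $\xi_1,\ldots,\xi_{k-1}$. By Lemma \ref{lem_diff} and \eqref{jump_est}, each step of \eqref{interlace} increases $1+\|\cdot\|_p$ at most by a factor $K$. This proves the first claim.

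On $A$ the same reasoning applies to \eqref{scheme}, since $Y_k$ involves only the $\theta_j$ with $j<j_k$. So the norms of $X_k,X_k^-,Y_k,Y_k^-$ are at most $K^{k+1}$. The pair $(X_k^-,Y_k^-)$ is independent of $\xi_k$, and \eqref{jump_est} yields
\begin{equation}\label{rec1}
\|X_k-Y_k\|_p\leq K\|X_k^--Y_k^-\|_p+K^{k+1}(kh')^{\varrho_2},\qquad 1\leq k\leq J.
\end{equation}

Now let $0\leq k\leq J$, and put $s_k=t_{j_k}$ and $U=F_{\tau_k,s_k}(X_k)$. Both $s_k$ and $\tau_{k+1}$ lie in $[\tau_k,s_{k+1}]$, so the flow property gives
\[
F_{s_k,s_{k+1}}(U)=F_{\tau_k,s_{k+1}}(X_k)=F_{\tau_{k+1},s_{k+1}}(X_{k+1}^-).
\]
Therefore
\begin{align*}
X_{k+1}^--Y_{k+1}^-={}&\bigl[X_{k+1}^--F_{\tau_{k+1},s_{k+1}}(X_{k+1}^-)\bigr]
+\bigl[F_{s_k,s_{k+1}}(U)-F_{s_k,s_{k+1}}(Y_k)\bigr]\\
&+\bigl[F_{s_k,s_{k+1}}(Y_k)-E_{j_k,j_{k+1}}(Y_k)\bigr].
\end{align*}
By Lemma \ref{lem_diff} and \eqref{list_cond}, the three brackets have norms at most
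\[
K^{k+1}((k+1)h)^{1/2},\qquad K\|X_k-Y_k\|_p+K^{k+1}(kh)^{1/2},\qquad K^{k+1}\omega .
\]
Since $h^{1/2}\leq K\omega$ and $k+1\leq2^k$, we get
\begin{equation}\label{rec2}
\|X_{k+1}^--Y_{k+1}^-\|_p\leq K\|X_k-Y_k\|_p+K^{k+1}\omega .
\end{equation}
Iterating \eqref{rec1} and \eqref{rec2} from $X_0=Y_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
For (i) apply Proposition \ref{prop_cond} with $A=\Omega$ and $h'=T/r'$, and use that $\E K^{pN(T)}<\infty$ for every $K$.

For (ii) let $A$ be the event that no cell of the grid of mesh $T/r'$ contains two jumps, and no initial cell contains $k_\nu$ jumps or more. Almost surely, no nonempty sum of fewer than $k_\nu$ marks vanishes. So on $A$ every cell containing a jump is kept, the list equals the one for $Z=N$, and Proposition \ref{prop_cond} applies.

To treat $A^c$, fix the jump times and the marks. The list is then deterministic, has at most $N(T)$ entries, and the $y_k\in H$ are sums over disjoint groups of marks. By Lemma \ref{lem_diff} and \eqref{lin_growth}, the conditional $L^p$-norm of $\bar X^S$ is at most
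\[
K^{J+1}\prod_{k\leq J}(1+K\|y_k\|)\leq K^{N(T)+1}\prod_{k\leq N(T)}(1+K\|\xi_k\|).
\]
Integrating over the marks gives $\|\bar X^S\|_{p,\calt}\leq K^{N(T)+1}$. Given $N(T)$, the unordered jump times are independent and uniform, so
\[
\Prob(A^c\mid N(T))\leq N(T)^2/r'+N(T)^{k_\nu}r^{1-k_\nu},
\]
where the last term is absent if $k_\nu=\infty$. Hence
\[
\E\bigl[\|X(T)-\bar X^S\|^p\mathbf 1_{A^c}\bigr]\leq\E\bigl[K^{p(N(T)+1)}\mathbf 1_{A^c}\bigr]\lesssim 1/r'+r^{1-k_\nu}.\qedhere
\]
\end{proof}

\section{Lower error bounds and complexity}\label{sec_lower}
We use the framework of Information-Based Complexity \cite{TWW88}. An algorithm receives $\eta$ and a random seed $R$ independent of $\Sigma_\infty$, and asks queries one after another. A query has unit cost and returns one of the following, with $t\in[0,T]$:
\begin{itemize}
\item a value $a(t,x)$, $b^{(j)}(t,x)$ or $c(t,x,y)$,
\item a value $W_j(t)$,
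\item a value $N(t)$ or $\xi_k$ in the class $\calf$, a value $N(t)$ in $\calg_1$, and a value $S(t)$ in $\calg_2$.
\end{itemize}
The last item is the jump information used in \cite{PSS} for each class. The next query, the decision to stop and the output $\hat X$ are measurable functions of $R$, $\eta$ and the previous answers. The algorithm must stop almost surely. Its cost is the supremum over the inputs of the expected number of queries, and its error is the supremum of $\|X(T)-\hat X\|_p$.

An algorithm has \emph{fixed times} if the set $\Pi$ of times at which it observes $N$ or $S$ is determined by $R$ alone. For $m\geq1$ let $e^{\rm ad}(m,\calg)$ be the infimum of the errors in $\calg$ of all algorithms of cost at most $m$. Let $e^{\rm fix}(m,\calg)$ be the infimum over those with fixed times.

The first lemma hides one sign in each pair of a time cell and a Wiener coordinate. Let $M,n_2,\ldots,n_{M+1}\in\mathbb N$ and $\alpha>0$, and put
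\[
\bar n=\sum_{j=2}^{M+1}n_j,\qquad h_j=\frac{T}{n_j},\qquad \Lambda_k^2=\frac{\alpha^2}{\bar n}\sum_{k<j\leq M+1}n_j^{1+2\gamma}\quad(k\geq1).
\]
Define $b^{(1)}=D\mathbf e$, $b^{(j)}=0$ for $j>M+1$, and for $2\leq j\leq M+1$
\begin{equation}\label{hard_b}
b^{(j)}=\alpha\sqrt{n_j/\bar n}\;g_j\,\mathbf e,\qquad
g_j(t,x)=\begin{cases}\sin(t/h_j),&\varrho_1\leq1/2,\\ \sin\bigl(x_1/(D\sqrt{h_j})\bigr),&\varrho_1>1/2.\end{cases}
\end{equation}

\begin{lemma}[Lower bound for the Wiener part]\label{lem_W}
The function $b$ satisfies (B1) and $\|b-P_kb\|\leq\min\{\alpha,\Lambda_k\}$. Moreover, $b-P_kb$ satisfies (B2) and (B3) with $K\Lambda_k$ in place of $L$.

There are $K_1,K_2>0$, depending only on $T$ and $D$, with the following property. If $\Lambda_1\leq K_1$, and an algorithm evaluates $W$ at most $\bar n/4$ times on average on the input $(0,b,0,0)$, then
\[
\E\|X(T)-\hat X\|\geq K_2\,\alpha .
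\]
\end{lemma}

\begin{proof}
The assertions about $b$ follow from $g_j(0,0)=0$, $|g_j|\leq1$ and $|\sin u-\sin v|\leq\min\{2,|u-v|\}$. In this proof $X^1$ and $\hat X^1$ denote first coordinates.

\emph{Step 1: freezing the integrands.} Put $f_j(t)=g_j(t,DW_1(t)\mathbf e)$ and
\[
Y=DW_1(T)+\alpha\sum_{j=2}^{M+1}\sqrt{n_j/\bar n}\int_0^Tf_j\rd W_j .
\]
If $\varrho_1\leq1/2$, then $Y=X^1(T)$. Otherwise $b$ has Lipschitz constant at most $\Lambda_1/(D\sqrt T)$. The It\^o isometry gives $\E|X^1(t)-DW_1(t)|^2\leq\alpha^2T$, and a second application gives
\begin{equation}\label{freeze}
\|X^1(T)-Y\|_2\leq\alpha\Lambda_1\sqrt T/D .
\end{equation}

\emph{Step 2: the hidden signs.} For $1\leq i\leq n_j$ let $I_{ij}=[(i-1)h_j,ih_j]$. Let $B_{ij}$ be the Brownian bridge obtained from $W_j$ on $I_{ij}$ by subtracting the linear interpolant. Let $\sigma_{ij}$ be the sign of $B_{ij}$ at the midpoint. Let $\mathcal H$ be the completed $\sigma$-field generated by $R$, the jump times and marks, the $W_j$ with $j\notin\{2,\ldots,M+1\}$, the values $W_j(ih_j)$, and the paths $\sigma_{ij}B_{ij}$. The bridges are symmetric, and independent of each other and of the other data just listed. Hence the $\bar n$ signs $\sigma_{ij}$ are independent, uniform, and independent of $\mathcal H$.

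Let $\bar f_{ij}$ be the mean of $f_j$ over $I_{ij}$, and put
\[
G_{ij}=\int_{I_{ij}}f_j\rd W_j-\bar f_{ij}\bigl(W_j(ih_j)-W_j((i-1)h_j)\bigr).
\]
This is a limit in probability of Riemann sums of $f_j$ against $B_{ij}$. Therefore $\zeta_{ij}=\sqrt{n_j}\,\sigma_{ij}G_{ij}$ is $\mathcal H$-measurable, and
\[
Y=Y_0+\alpha\bar n^{-1/2}\sum_{i,j}\sigma_{ij}\zeta_{ij}
\]
with an $\mathcal H$-measurable $Y_0$.

Given $W_1$, the variable $\sqrt{n_j}\,G_{ij}$ is centered Gaussian with variance $n_j\int_{I_{ij}}(f_j-\bar f_{ij})^2\rd t$. After rescaling $I_{ij}$ to $[0,1]$, the function $f_j$ becomes $\sin(\phi+w(\cdot))$ for some phase $\phi$. Here $w(u)=u$ if $\varrho_1\leq1/2$, and $w$ is a standard Wiener process otherwise. So the variance is at least $Tv(w)$, where
\[
v(w)=\min_{\phi\in[0,2\pi],\ y\in[-1,1]}\int_0^1\bigl(\sin(\phi+w(u))-y\bigr)^2\rd u .
\]
By compactness, $v(w)>0$ for every nonconstant continuous $w$. The law of $v(w)$ does not depend on $i$, $j$ or $n_j$. Hence there is $z=z(T)>0$ with
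\begin{equation}\label{zeta}
\Prob(|\zeta_{ij}|\geq z)\geq3/4\quad\text{for all }i,j.
\end{equation}

\emph{Step 3: counting.} Call $(i,j)$ \emph{touched} if the algorithm evaluates $W_j$ in the interior of $I_{ij}$. Each query touches at most one pair. Fix the data generating $\mathcal H$. The run of the algorithm is then a function of the signs, and it does not change when untouched signs are changed. So the cube of signs splits into subcubes on which the touched set and the output are constant, and in which exactly the untouched signs are free.

For uniform signs and $y\in\R$, symmetry and Khintchine's inequality give
\[
\E\Bigl|y+\sum\sigma_\iota\zeta_\iota\Bigr|\geq\E\Bigl|\sum\sigma_\iota\zeta_\iota\Bigr|\geq\Bigl(\frac13\sum\zeta_\iota^2\Bigr)^{1/2}.
\]
Let $U$ be the number of untouched pairs with $|\zeta_{ij}|\geq z$. By \eqref{zeta} and the bound on the number of queries, $\E U\geq\bar n/2$. Also $U\leq\bar n$, so $\sqrt U\geq U/\sqrt{\bar n}$. Applying the last display on each subcube, we obtain
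\[
\E|Y-\hat X^1|\geq\frac{\alpha z}{\sqrt{3\bar n}}\,\E\sqrt U\geq\frac{\alpha z}{\sqrt3\,\bar n}\,\E U\geq\frac{\alpha z}{4}.
\]
By \eqref{freeze} we may take $K_1=zD/(8\sqrt T)$ and $K_2=z/8$.
\end{proof}

\begin{lemma}[Lower bounds for the jump part]\label{lem_J}
Let $m\geq1$, and let an algorithm observe $N$ or $S$ at most $m$ times on average on every input. Its error on the inputs with $a=b=\eta=0$ is
\begin{itemize}
\item[(i)] $\gtrsim m^{-\varrho_2}$ in each of $\calf,\calg_1,\calg_2$, if it has fixed times,
\item[(ii)] $\gtrsim m^{-1/p}$ in $\calg_2$, if it has fixed times and $\nu$ is not concentrated at one point,
\item[(iii)] $\gtrsim m^{-(k_\nu-1)/p}$ in $\calg_2$, if $k_\nu<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fubini's theorem there is $v\in\R^{d'}$ such that the variables $z_k=\langle v,\xi_k\rangle$ satisfy $z_k\neq0$ almost surely, and $z_1\neq z_2$ almost surely on $\{\xi_1\neq\xi_2\}$. Each coefficient $c$ below is admissible for a sufficiently small constant $\alpha>0$. The \emph{gaps} of a finite set $\Pi$ are the components $I$ of $(0,T)\setminus\Pi$. For $k\geq2$,
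\begin{equation}\label{gaps}
\Prob\bigl(N(T)=k,\text{ all jumps in one gap}\bigr)=e^{-\lambda T}\frac{\lambda^k}{k!}\sum_I|I|^k\geq e^{-\lambda T}\frac{(\lambda T)^k}{k!}(|\Pi|+1)^{1-k}.
\end{equation}

(i) Let $r=\lceil2m\rceil$, $h'=T/r$ and
\[
c(t,x,y)=\alpha(h')^{\varrho_2}\sin(2\pi t/h')\chi(y)\mathbf e,
\]
where $\chi(y)=\langle v,y\rangle$ in $\calg_2$ and $\chi=1$ otherwise. Given $N(T)=1$, with probability at least $1/2$ the jump falls into an open cell of the grid of mesh $h'$ that misses $\Pi$. Condition further on this cell, $R$, $W$ and the marks. Then the output is determined, while $\tau_1$ is uniform in the cell. So $X(T)=c(\tau_1,0,\xi_1)$ is symmetric, and its mean distance from any point is at least $\frac2\pi\alpha(h')^{\varrho_2}|\chi(\xi_1)|$. Taking expectations proves (i).

(ii) Let $g(x)=\sqrt{1+x^2}$ and $c(t,x,y)=\alpha g(x_1)\langle v,y\rangle\mathbf e$. If $N(T)=2$, then $X(T)=G(z_1,z_2)\mathbf e$ with $G(z_1,z_2)=\alpha z_1+\alpha g(\alpha z_1)z_2$. We have
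\[
G(z_1,z_2)-G(z_2,z_1)=\alpha z_1z_2\Bigl(\frac{g(\alpha z_1)-1}{z_1}-\frac{g(\alpha z_2)-1}{z_2}\Bigr).
\]
Since $g$ is strictly convex and $g(0)=1$, this is nonzero when $z_1\neq z_2$, which has positive probability. Let $A$ be the event that $N(T)=2$ and both jumps lie in one gap of $\Pi$. On $A$, exchanging $\xi_1$ and $\xi_2$ preserves the law and all answers. Thus
\[
\E\|X(T)-\hat X\|^p\geq2^{-p}\,\Prob(A)\,\E|G(z_1,z_2)-G(z_2,z_1)|^p .
\]
By \eqref{gaps} and Jensen's inequality, $\Prob(A)\gtrsim1/m$.

(iii) Let $k=k_\nu$ and $c(t,x,y)=\alpha(1+x_1)\langle v,y\rangle\mathbf e$. If $N(T)=k$, then $X(T)=G\mathbf e$ with $G=\prod_{i\leq k}(1+\alpha z_i)-1$. For small $\alpha$ the event
\[
B=\Bigl\{\xi_1+\cdots+\xi_k=0,\ \alpha\max_{i\leq k}|z_i|<1\Bigr\}
\]
has positive probability. On $B$ we have $G<0$ almost surely, by the inequality of arithmetic and geometric means.

When $N(T)=0$, the algorithm observes $S$ on a set $\Pi_0$ and returns $\hat X_0$, both functions of $(R,W)$. Moreover $\E|\Pi_0|\leq e^{\lambda T}m$. If $B$ occurs, $N(T)=k$, and all jumps lie in one gap of $\Pi_0$, then by induction the algorithm asks the same queries and gets the same answers. So it again returns $\hat X_0$. By \eqref{gaps},
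\begin{align*}
\E\bigl(\|X(T)-\hat X\|^p\mid R,W\bigr)&\gtrsim\|\hat X_0\|^p+(|\Pi_0|+1)^{1-k}\,\E\bigl(\|G\mathbf e-\hat X_0\|^p\mathbf 1_B\mid R,W\bigr)\\
&\gtrsim(|\Pi_0|+1)^{1-k}\,\E\bigl(|G|^p\mathbf 1_B\bigr).
\end{align*}
Jensen's inequality completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
Let $\calg\in\{\calf,\calg_1,\calg_2\}$ and $\bullet\in\{{\rm fix},{\rm ad}\}$, and let $\kappa$ be the corresponding entry of \eqref{table}. Then for all $m\geq1$
\[
e^{\bullet}(m,\calg)\asymp\psi(m)+m^{-\kappa}.
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} The term $m^{-\kappa}$ comes from Lemma \ref{lem_J}. For $M\in\mathbb N$ take all $n_j$ in \eqref{hard_b} equal to $n=\lceil4m/M\rceil$, and let $\alpha$ be a small constant multiple of $\min\{n^{-\gamma},\delta(M)\}$. Then $\Lambda_1=\alpha n^\gamma$, and $b-P_kb=0$ for $k>M$. So $(0,b,0,0)$ belongs to all three classes, and Lemma \ref{lem_W} applies. Since $n\leq5\max\{m/M,1\}$ and $\delta(M)\leq\delta(1)$, we get
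\begin{equation}\label{minM}
e^{\rm ad}(m,\calg)\gtrsim\min\{(M/m)^\gamma,\delta(M)\}\quad\text{for every }M .
\end{equation}
Let $M_*$ be the least $M$ with $\delta(M)\leq(M/m)^\gamma$. Then $\psi(m)\leq2(M_*/m)^\gamma$. If $M_*\geq2$, then \eqref{minM} with $M=M_*-1$ gives $e^{\rm ad}\gtrsim(M_*/m)^\gamma$. If $M_*=1$, then $\psi(m)\leq2$, and \eqref{minM} gives $e^{\rm ad}\gtrsim\delta(1)$. In both cases $e^{\rm fix}\geq e^{\rm ad}\gtrsim\psi(m)$.

\emph{Upper bound.} Let $M$ attain the minimum in \eqref{psi}. If $M>m$, then $\psi(m)>1$, and the output $0$ suffices. Otherwise take $n=\lceil m/M\rceil$ and $r=Mn\in[m,2m]$. Take $\ell=0$ for fixed times and $\ell=r$ for adaptive times. Use $\bar X^N$ in $\calf$ and $\calg_1$, and also in $\calg_2$ if $\nu$ is concentrated at a point $y_0$, since then $S=Ny_0$. Use $\bar X^S$ in the remaining case.

For $\ell=r$ the terms with $r'$ in Theorem \ref{thm_upper} are exponentially small in $m$, while $\psi(m)\geq m^{-\gamma}$. So in all cases the error is $O(\psi(m)+m^{-\kappa})$ and the cost is at most $Km$. Finally, replace $m$ by $m/K$ and use $\psi(m/K)\leq K^\gamma\psi(m)$. For $m<K$ the output $0$ suffices.
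\end{proof}

\subsection{Complexity bounds}
Let ${\rm comp}^\bullet(\varepsilon,\calg)=\inf\{m\geq1\mid e^\bullet(m,\calg)\leq\varepsilon\}$ and $\delta^{-1}(\varepsilon)=\min\{M\mid\delta(M)\leq\varepsilon\}$.

\begin{corollary}\label{cor_comp}
In the setting of Theorem \ref{thm_main}, for all small $\varepsilon>0$,
\[
\varepsilon^{-1/\gamma}\delta^{-1}(K\varepsilon)+\varepsilon^{-1/\kappa}\lesssim{\rm comp}^\bullet(\varepsilon,\calg)\lesssim\varepsilon^{-1/\gamma}\delta^{-1}(\varepsilon/K)+\varepsilon^{-1/\kappa}.
\]
\end{corollary}

\begin{proof}
If $\psi(m)\leq\varepsilon$, then $m\geq\varepsilon^{-1/\gamma}\delta^{-1}(\varepsilon)$. Conversely, this inequality implies $\psi(m)\leq2\varepsilon$. Now apply Theorem \ref{thm_main}.
\end{proof}

\begin{remark}
For $\delta(k)\asymp k^{-\beta}$ the complexity has order $\varepsilon^{-\max\{1/\gamma+1/\beta,\,1/\kappa\}}$. Take $\varrho_1=\varrho_2=1$ and $\beta=1/2$. Then \eqref{old_upper} gives the cost $\varepsilon^{-p-2}$. The complexity in $\calf$ has order $\varepsilon^{-4}$ for every $p$. In $\calg_2$ with atomless $\nu$ it has order $\varepsilon^{-\max\{4,p\}}$ for fixed times and $\varepsilon^{-4}$ for adaptive times.

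For any sequence $\delta$, if $p=2$ and $\varrho_2\geq\gamma$, then $\kappa\geq\gamma$. In that case Theorem \ref{thm_main} shows that the scheme of \cite{PSS} is optimal among all algorithms.
\end{remark}

\subsection{The exponent $1/p$ in the class $\Phi_{M,n}$}
We recall the class $\Phi_{M,n}$ of \cite[Section 4]{PSS}. An algorithm reads $\eta$, and it reads $(W_1,\ldots,W_M)$ and the jump process at $O(n)$ prescribed times. It then performs $O(n)$ rounds. In each round it evaluates $a$ at a random time independent of $\Sigma_\infty$, and it evaluates $P_Mb$ and $c$ (or $\tilde c$) at prescribed times, which differ from round to round. The spatial arguments may depend on everything read before that round. We fix the constant in $O(n)$ to be any number at least $3$.

\begin{theorem}\label{thm_conj}
For all large $M$ and $n$, the minimal error of the algorithms from $\Phi_{M,n}$ has the exact order
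\begin{itemize}
\item[(i)] $n^{-\min\{\varrho_1,\varrho_2,1/2\}}+\delta(M)$ in $\calg_1$, and in $\calg_2$ if $\nu$ is concentrated at one point,
\item[(ii)] $n^{-\min\{\varrho_1,\varrho_2,1/p\}}+\delta(M)$ in $\calg_2$ for every other $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds follow from \eqref{old_lower} and Lemma \ref{lem_J}(ii). The upper bound in (ii) is \eqref{old_upper}.

For (i) we cannot use $\bar X^N$ directly, because $c$ may be evaluated only once at each prescribed time. We therefore let the jumps wait in a queue. Put $w_i=t_i$ for $i\leq n$, and $w_i=T-h/(i-n+1)$ for $n<i\leq2n$. These times are distinct. The algorithm reads $N(t_j)$ for $j\leq n$, and returns $0$ if $N(T)>n$. On $A=\{N(T)\leq n\}$ it uses \eqref{scheme} with
\[
i_0=0,\qquad i_k=\max\{i_{k-1}+1,\lceil\tau_k/h\rceil\},\qquad j_k=\min\{i_k,n\},\qquad u_k=w_{i_k}.
\]
The marks are irrelevant in $\calg_1$, and they are known if $\nu$ is concentrated at one point. The $i_k$ increase strictly, and by induction
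\[
\lceil\tau_k/h\rceil\leq i_k\leq\lceil\tau_k/h\rceil+k-1<2n.
\]
This gives \eqref{list_cond} with $h'=h$. Indeed, this is immediate if $i_k\leq n$, and otherwise both $\tau_k$ and $u_k$ lie in $[T-kh,T]$.

The computation fits into $3n$ rounds. For $i\leq n$, the $i$th Euler step is followed by a round that evaluates $c$ at time $w_i$. Then come the rounds for $w_{n+1},\ldots,w_{2n}$. Evaluations that are not needed are made at unused times and discarded. So the algorithm belongs to $\Phi_{M,n}$. Proposition \ref{prop_cond} bounds its error on $A$, and it also gives
\[
\E\bigl[\|X(T)\|^p\mathbf 1_{A^c}\bigr]\leq2^{-n}\,\E(2K^p)^{N(T)+1}\lesssim2^{-n}.\qedhere
\]
\end{proof}

Thus, when $\min\{\varrho_1,\varrho_2\}>1/p$ and $p>2$, the conjecture of \cite{PSS} is true in case (ii) and false in case (i).

\section{Coefficients with regular tails}\label{sec_reg}
The coefficient used in the proof of Theorem \ref{thm_main} has a small tail whose Lipschitz or H\"older constant need not be small. Let $\calg^*$ be the subclass of $\calg\in\{\calf,\calg_1,\calg_2\}$ in which this is excluded:
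\begin{enumerate}
\item[(B5)] for every $k\geq1$, the function $b-P_kb$ satisfies (B2) and (B3) with $L\delta(k)$ in place of $L$.
\end{enumerate}
Put $M_q=\delta^{-1}(2^{-q}\delta(1))$, so that $M_0=1$ and $M_1\geq2$. For $q\geq1$, the $q$th block consists of the $\mu_q=M_q-M_{q-1}$ columns with $M_{q-1}<j\leq M_q$. Empty blocks are ignored. Define
\[
\vartheta=\frac{2\gamma}{2\gamma+1},\qquad V_Q=\Bigl(\sum_{q=1}^Q(2^{-q/\gamma}\mu_q)^\vartheta\Bigr)^{1/\vartheta},\qquad
\psi^*(m)=\inf_{Q\geq1}\bigl\{(V_Q/m)^\gamma+2^{-Q}\bigr\}.
\]
So $V_Q$ takes over the role of the truncation dimension.

\begin{theorem}\label{thm_reg}
In the setting of Theorem \ref{thm_main}, $e^\bullet(m,\calg^*)\asymp\psi^*(m)+m^{-\kappa}$ for all $m\geq1$.
\end{theorem}

For the upper bound we give each block its own step size, as in \cite{MR1,MR2}. Let $M=M_Q$, and let $n$ and $n_1,\ldots,n_Q\leq n$ be powers of two. The first column is block $0$, with $n_0=n$. Write $b_q$ for $b$ with all columns outside block $q$ set to zero. For given $i\leq l$ and $u\in[t_i,t_l]$, let $[u]_q$ be the largest point not exceeding $u$ among $t_i$, $t_l$ and the multiples of $T/n_q$. Define $E^*_{i,l}(V)=\bar Y(t_l)$ by the explicit recursion
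\[
\bar Y(t_j)=V+h\sum_{i\leq j'<j}a(\theta_{j'},\bar Y(t_{j'}))+\sum_{q=0}^Q\int_{t_i}^{[t_j]_q}b_q\bigl([u]_q,\bar Y([u]_q)\bigr)\rd W(u).
\]

\begin{lemma}\label{lem_multi}
Under (B5), Lemma \ref{lem_diff}(ii) holds for $E^*_{i,l}$ with $\omega$ replaced by
\[
\omega^*=2^{-Q}+\Bigl(\sum_{q=0}^Q4^{-q}n_q^{-2\gamma}\Bigr)^{1/2}.
\]
\end{lemma}

The proofs in Section \ref{sec_alg} use only Lemma \ref{lem_diff}, the bounds $h^{1/2}\lesssim\omega\lesssim1$, and the fact that $E_{i,l}(V)$ is a function of $V$, $W|_{[t_i,t_l]}$ and $\theta_i,\ldots,\theta_{l-1}$. Hence Theorem \ref{thm_upper} holds for the scheme built from $E^*$, with $\omega^*$ in place of $n^{-\gamma}+\delta(M)$. Each entry of the jump list adds at most one point to the grid of each block. The expected cost is therefore $O(r+\ell+\sum_{q\geq1}\mu_qn_q)$.

\begin{proof}[Proof of Theorem \ref{thm_reg}]
For $Q\geq1$ and $1\leq q\leq Q$ put
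\[
m_Q=2^{Q/\gamma}V_Q,\qquad \pi_q=(2^{-q/\gamma}\mu_q/V_Q)^\vartheta,\qquad n_q^*=m_Q\pi_q/\mu_q .
\]
Then $\sum_q\pi_q=1$, and $2\gamma/\vartheta=2\gamma+1$ gives
\begin{equation}\label{alloc}
\sum_q\mu_qn_q^*=m_Q,\qquad 4^{-q}(n_q^*)^{-2\gamma}=4^{-Q}\pi_q,\qquad \mu_q(n_q^*)^{1+2\gamma}=4^{Q-q}m_Q .
\end{equation}
The second identity shows that $n_q^*\geq1$.

\emph{Upper bound.} For bounded $m$ the output $0$ suffices, so let $m\geq m_1$. Let $Q$ be the largest index with $m_Q\leq m$. For $Q'>Q$ we have $(V_{Q'}/m)^\gamma\geq(V_{Q+1}/m)^\gamma>2^{-Q-1}$, and so $\psi^*(m)\geq2^{-Q-1}$. Round $n_q^*$ up to a power of two $n_q$, and round $m$ up to a power of two $n=r$. Choose $\ell$ and the jump process as in Theorem \ref{thm_main}. Since $V_Q\geq2^{-1/\gamma}$, we have $n^{-\gamma}\leq m^{-\gamma}\lesssim2^{-Q}$. By \eqref{alloc}, $\omega^*\lesssim2^{-Q}$ and the cost is $O(m)$. The constant in the cost is removed by $\psi^*(m/K)\leq K^\gamma\psi^*(m)$.

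\emph{Lower bound.} Lemma \ref{lem_J} uses $b=0$, so it applies to $\calg^*$. Let $Q$ be the least index with $m_Q\geq4m$. Then $\psi^*(m)\lesssim2^{-Q}$, as one sees by testing the infimum at $\max\{Q-1,1\}$. In \eqref{hard_b} take $M=M_Q-1$, and give each column of block $q$ the number of cells $\lceil n_q^*\rceil\leq2n_q^*$. Then $\bar n\geq m_Q\geq4m$. If column $k+1$ is in block $q\leq Q$, then $\delta(k)>2^{-q}\delta(1)$, and \eqref{alloc} gives
\[
\Lambda_k^2\lesssim\alpha^2\sum_{q'\geq q}4^{Q-q'}\lesssim\alpha^24^Q\delta(k)^2 .
\]
For $\alpha$ a small constant multiple of $2^{-Q}$, the function $b$ therefore satisfies (B1)--(B5) and $\Lambda_1\leq K_1$. Lemma \ref{lem_W} shows that the error is $\gtrsim2^{-Q}$.
\end{proof}

\begin{remark}
Let $\delta(k)\asymp k^{-\beta}$. Then $M_q\asymp2^{q/\beta}$, and $V_Q$ has order $1$, $Q^{1/\vartheta}$ or $2^{Q(1/\beta-1/\gamma)}$ for $\beta>\gamma$, $\beta=\gamma$ or $\beta<\gamma$. Apart from the term $\varepsilon^{-1/\kappa}$, the complexity in $\calg^*$ has the respective orders
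\[
\varepsilon^{-1/\gamma},\qquad \varepsilon^{-1/\gamma}\bigl(\log(1/\varepsilon)\bigr)^{1+1/(2\gamma)},\qquad \varepsilon^{-1/\beta}.
\]
The diffusion coefficients tested in \cite[Section 5]{PSS} satisfy (B5). For the Merton model considered there, $\beta=\gamma=1/2$ and $p=2$. The cost bound drops from $\varepsilon^{-4}$ to $\varepsilon^{-2}\log^2(1/\varepsilon)$.
\end{remark}

\section{Conclusions}
The minimal error is the sum of a Wiener term and a jump term. The order of the Wiener term does not depend on $p$. It corresponds to the cost $\varepsilon^{-1/\gamma}\delta^{-1}(\varepsilon)$, which adaptive sampling cannot reduce, even for $d=1$. Under (B5) the truncation dimension is replaced by $V_Q$, which may stay bounded. The exponent depends on $p$ only when the observations can conceal the order of two jumps or the cancellation of several. All bounds are worst-case bounds for point evaluations and finite L\'evy measures. We make no claim about general linear functionals of $W$ or about infinite jump activity.

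\section{Appendix}
The Burkholder and Minkowski inequalities give, for progressively measurable $\ell^2(\R^d)$-valued $G$ and martingale differences $\Delta_j$,
\begin{equation}\label{bdg}
\Bigl\|\int_s^tG\rd W\Bigr\|_p^2\leq K\int_s^t\|G(u)\|_p^2\rd u,\qquad \Bigl\|\sum_j\Delta_j\Bigr\|_p^2\leq K\sum_j\|\Delta_j\|_p^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_diff}]
Part (i) is the standard consequence of \eqref{bdg}, the Lipschitz and linear growth bounds for $a$ and $b$, and Gronwall's lemma.

For (ii) put $\bar X(u)=F_{t_i,u}(V)$, $\Gamma=1+\|V\|_p$ and $d_j=\|\bar X(t_j)-\bar Y_j\|_p$. The drift error in step $j$ is
\[
\int_{t_j}^{t_{j+1}}\bigl(a(u,\bar X(u))-a(u,\bar X(t_j))\bigr)\rd u+\Delta_j+h\bigl(a(\theta_j,\bar X(t_j))-a(\theta_j,\bar Y_j)\bigr),
\]
where
\[
\Delta_j=\int_{t_j}^{t_{j+1}}a(u,\bar X(t_j))\rd u-h\,a(\theta_j,\bar X(t_j)).
\]
The three terms have norms at most $K\Gamma h^{3/2}$, $K\Gamma h$ and $Lhd_j$. Given $(V,W)$, the $\Delta_j$ are independent and centered. By \eqref{bdg}, the drift error accumulated up to $t_j$ has squared norm at most
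\begin{equation}\label{drift}
K\Gamma^2h+Kh\sum_{i\leq j'<j}d_{j'}^2 .
\end{equation}
For $u\in[t_j,t_{j+1}]$, insert $b(t_j,\bar X(t_j))$ and its projection. Then (B2)--(B4) and part (i) give
\[
\|b(u,\bar X(u))-P_Mb(t_j,\bar Y_j)\|_p\leq K\Gamma\bigl(h^{1/2}+h^{\varrho_1}+\delta(M)\bigr)+Ld_j .
\]
By \eqref{bdg} and \eqref{drift}, $d_j^2\leq K\Gamma^2\omega^2+Kh\sum_{i\leq j'<j}d_{j'}^2$. The discrete Gronwall lemma gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_multi}]
Keep $\bar X$ and $\Gamma$, and let $d_j$ be the maximum of $\|\bar X(t_{j'})-\bar Y(t_{j'})\|_p$ over $i\leq j'\leq j$. The bound \eqref{drift} is unchanged. By (B4) and (B5), the growth, H\"older and Lipschitz constants of $b_q$ are at most $K2^{-q}$.

The stochastic part of $\bar X(t_j)-\bar Y(t_j)$ is $\int_{t_i}^{t_j}G\rd W$. The columns of $G$ beyond $M_Q$ have $L^p$-norm at most $K\Gamma2^{-Q}$. For $u<[t_j]_q$, the $q$th block of $G$ is
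\[
G_q(u)=b_q(u,\bar X(u))-b_q\bigl([u]_q,\bar Y([u]_q)\bigr).
\]
If moreover $u\in[t_{j'},t_{j'+1})$, its norm is at most $K2^{-q}(\Gamma n_q^{-\gamma}+d_{j'})$. On the remaining interval $[[t_j]_q,t_j]$ we have $G_q(u)=b_q(u,\bar X(u))$, of norm at most $K2^{-q}\Gamma$. This interval has length at most $T/n_q\leq Tn_q^{-2\gamma}$.

By Minkowski's inequality in $L^{p/2}$, $\|G(u)\|_p^2$ is at most the sum of the squared norms of these parts. Since $\sum_q4^{-q}<\infty$, \eqref{bdg} and \eqref{drift} give
\[
d_j^2\leq K\Gamma^2(\omega^*)^2+Kh\sum_{i\leq j'<j}d_{j'}^2 .
\]
The discrete Gronwall lemma completes the proof.
\end{proof}

\end{document}
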